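\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\RE}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\title[A splitting identity for the thin obstacle problem]{A splitting identity for the epiperimetric inequalities of the thin obstacle problem}
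\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the epiperimetric inequalities of Colombo, Spolaor and Velichkov for the thin obstacle problem, including the logarithmic one at frequency $2m$. All of them come from one algebraic identity, which expresses the Weiss energy of a sum of two homogeneous functions without any mixed term. In the logarithmic case the homogeneity of the competitor is read off from a Rayleigh quotient, so there is no parameter to tune.

We then recover the frequency gaps and the regularity of the regular and singular parts of the free boundary from a differential inequality for Almgren's frequency. One integration of this inequality gives the uniqueness of the blow-up, the rate of convergence and the non-degeneracy together.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{thin obstacle problem} with zero obstacle. Let $d\ge2$ and write $x=(x',x_d)\in\R^{d-1}\times\R$. We denote by $B_1$ the unit ball, by $B_1^+$ its upper half, by $B_1'=B_1\cap\{x_d=0\}$ the thin ball and by $\de B_1'$ the equator of $\de B_1$. Set
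\[
\cE(u):=\int_{B_1}|\nabla u|^2,\qquad
\cA:=\big\{u\in H^1(B_1)\,:\,u\text{ is even in }x_d,\ u\ge0\text{ on }B_1'\big\}.
\]
A \emph{solution} is a function $u\in\cA$ that minimizes $\cE$ among the elements of $\cA$ with the same trace on $\de B_1$. Its \emph{free boundary} $\Gamma(u)$ is the boundary, relative to $B_1'$, of the contact set $\{u=0\}\cap B_1'$.

\subsection{State of the art}
Solutions are $C^{1,1/2}$ on each side of $B_1'$, by Athanasopoulos and Caffarelli \cite{AC}. Athanasopoulos, Caffarelli and Salsa \cite{ACS} sorted the free boundary points by means of Almgren's frequency
\[
N^x(t):=\frac{t\int_{B_t(x)}|\nabla u|^2}{\int_{\de B_t(x)}u^2},
\]
which is nondecreasing in $t$. With $\cS^\lambda(u):=\{x\in\Gamma(u):N^x(0^+)=\lambda\}$, the regular and the singular set are
\[
\Reg(u):=\cS^{3/2}(u),\qquad \Sing(u):=\bigcup_{m\ge1}\cS^{2m}(u).
\]
The first is a $C^{1,\alpha}$ hypersurface of $B_1'$ \cite{ACS}. The second is covered by countably many $C^1$ manifolds, by Garofalo and Petrosyan \cite{GP}.

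A second approach, which goes back to Weiss \cite{We} for the classical obstacle problem, rests on epiperimetric inequalities for the energies
\[
\W_a(v):=\cE(v)-a\int_{\de B_1}v^2 .
\]
For $a=3/2$ such an inequality was proved by contradiction, near the known blow-ups, in \cite{FS,GPS}. Colombo, Spolaor and Velichkov \cite{CSV} proved it for all traces with an explicit competitor. They also discovered a logarithmic inequality for $a=2m$, which upgrades the manifolds of \cite{GP} to $C^{1,\log}$.

The logarithmic inequality was later derived from a constrained \L ojasiewicz inequality and a parabolic flow \cite{CSV2}. Savin and Yu \cite{SY} improved its exponent by linearization and a boundary layer problem. The direct method of \cite{CSV}, which is the shortest we know of, has been adapted to negative energies at frequency $3/2$ \cite{Ca1}, to the fractional Laplacian \cite{Ca2} and to odd frequencies \cite{CV}.

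\subsection{Main results}
We reprove the five theorems of \cite{CSV}. The central one is Theorem~\ref{t:2m}, and its whole proof consists of Subsections~\ref{ss:forms} and \ref{ss:split} and Section~\ref{s:2m}.

We use polar coordinates $(r,\theta)$, we write $\|\cdot\|$ for the norm of $L^2(\de B_1)$, and $m$ is always a positive integer. An \emph{admissible trace} is a function $c\in H^1(\de B_1)$ that is even in $x_d$ and nonnegative on the equator. Equivalently, $r^ac\in\cA$ for $a>0$. A \emph{competitor for $c$} is a function $v\in\cA$ with $v=c$ on $\de B_1$.

\subsubsection{Epiperimetric inequalities in every dimension}

\begin{theo}[Frequency $3/2$]\label{t:32}
Let $c$ be an admissible trace and $z=r^{3/2}c$. There is a competitor $v$ for $c$ such that
\[
\W_{3/2}(v)\le\Big(1-\frac1{2d+3}\Big)\W_{3/2}(z).
\]
\end{theo}

\begin{theo}[Frequency $2m$]\label{t:2m}
There is $\eps=\eps(d,m)>0$ with the following property. If $c$ is an admissible trace with $\|c\|\le1$ and $z=r^{2m}c$, then there is a competitor $v$ for $c$ such that
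\[
\W_{2m}(v)\le\W_{2m}(z)\Big(1-\eps\min\{1,|\W_{2m}(z)|\}^{\gamma}\Big),\qquad\gamma:=\frac{d-2}{d+2}.
\]
\end{theo}

The statement in \cite{CSV} assumes in addition that $|\W_{2m}(z)|\le1$ and has the exponent $\frac{d-2}d\ge\gamma$. It follows from Theorem~\ref{t:2m} when $\W_{2m}(z)>0$, and holds with $v=z$ otherwise. See Remark~\ref{r:exp} for a still smaller exponent.

\subsubsection{Half-integer frequencies in the plane}
In \cite{CSV} the next inequality is proved, with an unspecified constant, for traces close to a blow-up. Closeness is not needed.

\begin{theo}[Frequency $2m-1/2$]\label{t:2d}
Let $d=2$, let $c$ be an admissible trace and $z=r^{2m-1/2}c$. There is a competitor $v$ for $c$ such that
\[
\W_{2m-1/2}(v)\le\Big(1-\frac1{8m-1}\Big)\W_{2m-1/2}(z).
\]
\end{theo}

\subsubsection{First application: homogeneous solutions}
Let $\cK_\lambda$ be the set of nonzero $\lambda$-homogeneous solutions. For $e\in\de B_1'$ put $h_e(x):=\RE\,(x\cdot e+i|x_d|)^{3/2}$.

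\begin{theo}[Gaps and classification]\label{t:gap}
There is $\delta=\delta(d,m)>0$ such that $\cK_\lambda=\emptyset$ whenever $3/2<\lambda<2$ or $0<|\lambda-2m|<\delta$. Moreover, $\cK_{3/2}=\{Ah_e:A>0,\ e\in\de B_1'\}$, and $\cK_{2m}$ consists of the nonzero $2m$-homogeneous harmonic polynomials that belong to $\cA$.
\end{theo}

Franceschini and Savin \cite{FrS} have since excluded the whole interval $(2m,2m+1)$ by a different argument.

\subsubsection{Second application: the free boundary}
We shall see that at each $x\in\cS^{2m}(u)$ the functions $t^{-2m}u(x+t\,\cdot)$ converge, as $t\to0$, to some $p_x\in\cK_{2m}$. Let $\cS^{2m}_k(u)$ be the set of those $x$ for which the space $\{\xi\in\R^{d-1}:\de_\xi p_x(\cdot,0)\equiv0\}$ has dimension $k$.

\begin{theo}[Regular and singular set]\label{t:fb}
Let $u$ be a solution.
\begin{itemize}
\item[(i)] $\Reg(u)$ is relatively open in $\Gamma(u)$ and is a $(d-2)$-dimensional $C^{1,\alpha}$ submanifold of $B_1'$, for a dimensional constant $\alpha>0$.
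\item[(ii)] For $0\le k\le d-2$, countably many $k$-dimensional $C^{1,\log}$ submanifolds cover $\cS^{2m}_k(u)$. Countably many $(d-2)$-dimensional ones cover $\Sing(u)$.
\end{itemize}
\end{theo}

Here $C^{1,\log}$ refers to the modulus $|\log t|^{-2/(d-2)}$. For $d=2$ the submanifolds are points.

\subsubsection{What is simpler, and what is borrowed}
Write a trace in \emph{any} way as $c=q+\phi$, and extend the two pieces with homogeneities $a<b$. Lemma~\ref{l:split} shows that the interaction between $q$ and $\phi$ drops out of the epiperimetric inequality identically. The inequality then holds as soon as $q$ is admissible, $q$ has frequency at most $a$, and $\phi$ has frequency at least $b$, all in the sense of Rayleigh quotients on the sphere.

This replaces the four separate energy computations of \cite{CSV}: those for the three inequalities above and the one for negative energies. In Theorem~\ref{t:2m} we let $b$ be the frequency of $\phi$ itself. No error term appears, so nothing has to be absorbed and no a priori bound on the energy is needed. The applications need neither Weiss' monotonicity formula, nor a dyadic summation, nor a separate non-degeneracy argument.

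Several ingredients are not ours. Competitors of the form $r^aq+r^b\phi$ are those of \cite{CSV}, which builds on \cite{SV}. The vanishing of the mixed term is checked for particular $q$ and $\phi$, by computing it, in \cite{CSV,Ca1}. Our choices of $q$ in Sections~\ref{s:32}, \ref{s:2m} and \ref{s:freq} come from \cite{CSV}, with $|x_d|$ in place of $|x_d|^{3/2}$ as in \cite{Ca1}. So does the bound on the negative part of the low modes in Section~\ref{s:2m}, which we take to second order as in \cite{SY}. Section~\ref{s:2d} combines a dimension count from \cite{CSV} with Dirichlet modes, as used in \cite{CV}. The integration in Section~\ref{s:fb} is \L ojasiewicz's finite length argument (see \cite{Si}), and the use of Whitney's theorem follows \cite{GP}.

\subsection{Organization of the paper}
Section~\ref{s:prel} contains the identity and the classical facts needed in the applications. Theorems~\ref{t:32}, \ref{t:2m} and \ref{t:2d} are proved in Sections~\ref{s:32}, \ref{s:2m} and \ref{s:2d}, Theorem~\ref{t:gap} in Section~\ref{s:freq}, and Theorem~\ref{t:fb} in Section~\ref{s:fb}. Until Section~\ref{s:fb}, the letter $C$ denotes positive constants that depend only on $d$ and $m$.

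\section{Preliminaries}\label{s:prel}

\subsection{Energy of homogeneous functions}\label{ss:forms}
For $a\ge0$ and $f,g\in H^1(\de B_1)$ set
\[
\Lambda_a:=a(a+d-2),\qquad n_a:=2a+d-2,\qquad Q_a(f,g):=\int_{\de B_1}\big(\nabla_\theta f\cdot\nabla_\theta g-\Lambda_afg\big),
\]
and $Q_a(f):=Q_a(f,f)$. Spherical harmonics of different degrees are orthogonal in $L^2$ and for each $Q_a$. One of degree $k$ satisfies $Q_a(f)=(\Lambda_k-\Lambda_a)\|f\|^2$.

Let $a,b>0$ and $s:=a+b+d-2$, so that $\Lambda_b-\Lambda_a=(b-a)s$. In polar coordinates,
\[
[f,g]_{a,b}:=\int_{B_1}\nabla(r^af)\cdot\nabla(r^bg)=\frac1s\int_{\de B_1}\big(\nabla_\theta f\cdot\nabla_\theta g+ab\,fg\big).
\]
This form is \emph{symmetric in $f$ and $g$, even when $a\ne b$}. Since $\Lambda_a+ab=as$ and $\Lambda_b+ab=bs$,
\begin{equation}\label{e:form}
[f,f]_{a,b}=a\|f\|^2+\frac{Q_a(f)}s=b\|f\|^2+\frac{Q_b(f)}s .
\end{equation}
Taking $b=a$ gives $\W_a(r^af)=Q_a(f)/n_a$.

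\subsection{The splitting identity}\label{ss:split}

\begin{lemma}\label{l:split}
Let $0<a<b$ and $\kappa:=\frac{b-a}{a+b+d-2}$. For any $q,\phi\in H^1(\de B_1)$ and $c=q+\phi$,
\[
\W_a\big(r^aq+r^b\phi\big)=(1-\kappa)\,\W_a(r^ac)+\kappa\Big(\frac{Q_a(q)}{n_a}-\frac{Q_b(\phi)}{n_b}\Big).
\]
\end{lemma}

\begin{proof}
Let $v=r^aq+r^b\phi$. By symmetry, $\cE(v)$ and $[c,c]_{a,b}$ have the same mixed term $2[q,\phi]_{a,b}$. Hence, by \eqref{e:form},
\begin{align*}
\cE(v)-[c,c]_{a,b}&=\big([q,q]_{a,a}-[q,q]_{a,b}\big)+\big([\phi,\phi]_{b,b}-[\phi,\phi]_{a,b}\big)\\
&=\Big(\frac1{n_a}-\frac1s\Big)Q_a(q)+\Big(\frac1{n_b}-\frac1s\Big)Q_b(\phi).
\end{align*}
By \eqref{e:form} again, the left side is $\W_a(v)-Q_a(c)/s$. Now use $n_a=(1-\kappa)s$ and $n_b=(1+\kappa)s$.
\end{proof}

For $0<a<b$, an \emph{$(a,b)$-splitting} of an admissible trace $c$ is a decomposition
\[
c=q+\phi,\qquad q\text{ an admissible trace},\qquad Q_a(q)\le0\le Q_b(\phi).
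\]

\begin{coro}\label{c:split}
If $c=q+\phi$ is an $(a,b)$-splitting, then $v=r^aq+r^b\phi$ is a competitor for $c$ and $\W_a(v)\le(1-\kappa)\W_a(r^ac)$.
\end{coro}

\begin{proof}
We have $v=r^bc+(r^a-r^b)q$, so $v\in\cA$. The inequality follows from Lemma~\ref{l:split}.
\end{proof}

\subsection{Classical facts about solutions}\label{ss:sol}
This subsection and the next are used only in Sections~\ref{s:freq} and \ref{s:fb}. By \cite{AC}, a solution is $C^{1,1/2}$ locally in $B_1^+\cup B_1'$, and
\begin{equation}\label{e:AC}
\|u\|_{C^{1,1/2}(B_{1/2}^+)}\le C\|u\|_{L^2(B_1)} .
\end{equation}
Let $\de_d$ be the derivative in $x_d$ taken from above. A function $u\in\cA$ that is $C^1$ in $B_1^+\cup B_1'$ is a solution if and only if
\begin{equation}\label{e:EL}
\Delta u=0\ \text{ in }B_1^+,\qquad \de_du\le0\ \text{ and }\ u\,\de_du=0\ \text{ on }B_1'
\end{equation}
(see \cite[Chapter 9]{PSU}). In particular $u$ and $\nabla u$ vanish on $\Gamma(u)$. If $u$ and $\tilde u$ are solutions, then $|u-\tilde u|$ is subharmonic: on $\{u>\tilde u\}$ the function $u$ is harmonic and $\tilde u$ is superharmonic, and the roles can be exchanged.

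\subsection{The frequency function}\label{ss:freq}
Let $u$ be a solution and $x\in B_1'$ a point near which $u$ does not vanish identically. For $0<t<1-|x|$ put
\[
f_t:=u(x+t\,\cdot)|_{\de B_1},\qquad\rho(t):=\|f_t\|,\qquad c_t:=f_t/\rho(t),\qquad D(t):=t^{2-d}\int_{B_t(x)}|\nabla u|^2 .
\]
By minimality $\rho>0$, and $N:=N^x=D/\rho^2$. A dot denotes the derivative $t\frac d{dt}$. Green's and Rellich's identities for solutions (see \cite{ACS} or \cite[Chapter 9]{PSU}) read
\begin{equation}\label{e:GR}
D=\int_{\de B_1}f_t\dot f_t,\qquad (d-2)D=\|\nabla_\theta f_t\|^2-\|\dot f_t\|^2 .
\end{equation}

\begin{lemma}\label{l:freq}
We have $\dot\rho=N\rho$ and $\dot N=2\|\dot c_t\|^2=2Q_N(c_t)$.
\end{lemma}

\begin{proof}
The first identity in \eqref{e:GR} is $\dot\rho=N\rho$. Thus $\dot f_t=\rho(\dot c_t+Nc_t)$, and $\|\dot f_t\|^2=\rho^2(\|\dot c_t\|^2+N^2)$ because $\dot c_t\perp c_t$. The second identity now says $Q_N(c_t)=\|\dot c_t\|^2$. It also gives $\dot D=(2-d)D+\|\nabla_\theta f_t\|^2+\|\dot f_t\|^2=2\|\dot f_t\|^2$, so that $\dot N=2\|\dot f_t\|^2/\rho^2-2N^2=2\|\dot c_t\|^2$.
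\end{proof}

\section{The inequality at frequency $3/2$: proof of Theorem \ref{t:32}}\label{s:32}

We construct a $(3/2,2)$-splitting, for which $\kappa=\frac1{2d+3}$.

The function $h_e$ is $3/2$-homogeneous, lies in $\cA$ and satisfies \eqref{e:EL}. Green's formula on the upper hemisphere gives $Q_{3/2}(h_e,g)=-2\int_{\de B_1'}g\,\de_dh_e$ for even Lipschitz $g$. This vanishes for $g=h_e$ and for $g=|x_d|$. Therefore, for $A\ge0$ and $B\in\R$, the admissible trace $q=Ah_e+B|x_d|$ satisfies
\begin{equation}\label{e:q32}
Q_{3/2}(q)=B^2Q_{3/2}(|x_d|)=B^2(\Lambda_1-\Lambda_{3/2})\|x_d\|^2\le0 .
\end{equation}

The vector $\int_{\de B_1}h_e\,x=\int_{B_1}\nabla h_e$ is a positive multiple of $e$, because $h_e$ depends only on $x\cdot e$ and $|x_d|$ and increases in the direction $e$. The vector $\int_{\de B_1}c\,x$ lies in $\{x_d=0\}$, because $c$ is even. So we can choose $A\ge0$ and $e$ such that $c-Ah_e$ is orthogonal to the linear functions. The function $|x_d|$ is orthogonal to them too, and we choose $B$ so that $\phi:=c-q$ has mean zero. Then $\phi$ contains only degrees $\ge2$, hence $Q_2(\phi)\ge0$. Corollary~\ref{c:split} concludes the proof.\qed

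\section{The logarithmic inequality at frequency $2m$: proof of Theorem \ref{t:2m}}\label{s:2m}

Let $a=2m$. Write $c=P+\psi$, where $P$ collects the spherical harmonics of degree $\le a$, and put $E:=Q_a(\psi)$. Since $Q_a(P)\le0$ and $\psi$ contains only degrees $\ge a+1$,
\begin{equation}\label{e:E}
n_a\W_a(z)\le E\qquad\text{and}\qquad\|\psi\|_{H^1(\de B_1)}^2\le CE .
\end{equation}
If $\W_a(z)\le0$ we take $v=z$. So we may assume that $\W_a(z)>0$, and then $E>0$.

\medskip
\noindent\emph{Step 1. The splitting.} This step uses only that $E>0$. The function
\begin{equation}\label{e:Y}
Y:=(d-1)^m\sum_{j=1}^{d-1}\RE\,(x_j+ix_d)^{2m}
\end{equation}
is a spherical harmonic of degree $a$, it is even in $x_d$, and $Y\ge1$ on the equator. Let $M$ be the maximum of $\max\{-P,0\}$ on the equator, and set
\[
q:=P+MY,\qquad\phi:=\psi-MY .
\]
Then $q$ is an admissible trace containing only degrees $\le a$, so $Q_a(q)\le0$. Also $Q_a(\phi)=E>0$, because $Q_a(Y,\cdot)=0$. Hence $\phi\ne0$, and there is $b>a$ with
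\begin{equation}\label{e:b}
\Lambda_b-\Lambda_a=E/\|\phi\|^2,\qquad\text{that is,}\qquad Q_b(\phi)=0 .
\end{equation}
Thus $c=q+\phi$ is an $(a,b)$-splitting.

\medskip
\noindent\emph{Step 2. The size of $\phi$.} As $P$ belongs to a fixed finite-dimensional space and $\|P\|\le1$, we have $\|P\|_{C^2(\de B_1)}\le C$. Suppose that $M>0$, and let $\theta_0$ be a minimum point of $P$ on the equator. The gradient of $P$ along the equator vanishes at $\theta_0$, so $P\le-M/2$ on an equatorial cap of radius $\sqrt M/C$. This cap has $\mathcal H^{d-2}$-measure at least $M^{(d-2)/2}/C$ (for $d=2$ it is the point $\theta_0$), and on it $\psi=c-P\ge M/2$. By the trace inequality and \eqref{e:E},
\begin{equation}\label{e:cap}
M^{2+\frac{d-2}2}\le C\int_{\de B_1'}\psi^2\le CE .
\end{equation}
So in all cases $M^2\le CE^{1-\gamma}$, and $\|\phi\|^2=\|\psi\|^2+M^2\|Y\|^2\le C(E+E^{1-\gamma})$.

\medskip
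\noindent\emph{Step 3. Conclusion.} Since $\Lambda_b-\Lambda_a=\kappa s^2$ and $s=n_a/(1-\kappa)$, \eqref{e:b} and Step 2 give
\[
\frac{n_a^2\,\kappa}{(1-\kappa)^2}=\frac E{\|\phi\|^2}\ge\frac1C\min\{1,E\}^\gamma .
\]
Whether $\kappa\le1/2$ or not, it follows that $\kappa\ge\eps\min\{1,E\}^\gamma$ with $\eps=\eps(d,m)>0$. Finally $E\ge\W_a(z)$ by \eqref{e:E}, and Corollary~\ref{c:split} concludes the proof.\qed

\begin{rem}\label{r:exp}
If $H^1(\de B_1)$ has traces in $L^p(\de B_1')$, then \eqref{e:cap} can be replaced by $M^{p+(d-2)/2}\le CE^{p/2}$, and the theorem holds with $\gamma=\frac{d-2}{d-2+2p}$. This gives every $\gamma>0$ for $d=3$. For $d\ge4$ the choice $p=\frac{2(d-2)}{d-3}$ gives $\gamma=\frac{d-3}{d+1}$. The exponent of \cite{CSV} was first improved in \cite{SY}, and we claim no novelty for these values.
\end{rem}

\section{The planar inequality at frequency $2m-1/2$: proof of Theorem \ref{t:2d}}\label{s:2d}

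Let $a=2m-1/2$. We construct an $(a,2m)$-splitting, for which $\kappa=\frac1{8m-1}$. Identify even functions on the circle with functions on $[0,\pi]$, and set
\[
V:=\operatorname{span}\{\sin k\theta:1\le k<2m\},\qquad X:=\operatorname{span}\{\cos k\theta:0\le k<2m\},
\]
$g_+(\theta):=\cos a\theta$ and $g_-(\theta):=g_+(\pi-\theta)$. Let $\Pi$ be the $L^2$ projection onto $X$.

We have $Q_a\le0$ on $V$. An integration by parts gives $Q_a(g_\pm,f)=0$ for $f\in V$ and for $f=g_\pm$. Hence $Q_a\le0$ on the $2m$-dimensional spaces $V\oplus\R g_\pm$. On the other hand, a nonzero even $f\perp X$ has $Q_a(f)>Q_{2m}(f)\ge0$. So $\Pi:V\oplus\R g_\pm\to X$ is injective, and therefore bijective.

The projection $\Pi$ commutes with the reflection $\theta\mapsto\pi-\theta$. The invariant subspaces of this reflection in $V$ and in $X$, that is, the sets of functions it fixes, both have dimension $m$. It follows that $\Pi(g_++g_-)\in\Pi V$. Consequently, for one of the two signs, $\Pi c=\Pi q$ with $q=Ag_\pm+f$, $f\in V$ and $A\ge0$. This $q$ is nonnegative at $0$ and $\pi$, it has $Q_a(q)\le0$, and $c-q\perp X$. Corollary~\ref{c:split} concludes the proof.\qed

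\section{Admissible frequencies}\label{s:freq}

\subsection{Differential inequalities for the frequency}
We keep the notation of Subsection~\ref{ss:freq}.

\begin{prop}\label{p:ode}
\begin{itemize}
\item[(i)] If $c_t$ has an $(a,b)$-splitting, then $\dot N\ge2(N-a)(b-N)$ at $t$. In particular, $\dot N\ge2(N-\frac32)(2-N)$ for all $t$.
\item[(ii)] There is $\delta=\delta(d,m)>0$ such that $\dot N\ge\eps(N-2m)^{1+\gamma}$ whenever $0\le N-2m\le\delta$. Here $\eps$ and $\gamma$ are as in Theorem~\ref{t:2m}.
\end{itemize}
\end{prop}

\begin{proof}
Put $w:=N-a$ and $Z:=\W_a(r^ac_t)$. The solution $u(x+t\,\cdot)/\rho(t)$ has trace $c_t$ and $\W_a$-energy $w$. Thus $w\le\W_a(v)$ for every competitor $v$ for $c_t$, and in particular $w\le Z$. By Lemma~\ref{l:freq}, $n_aZ=Q_N(c_t)+\Lambda_N-\Lambda_a=\frac12\dot N+w(w+n_a)$, that is,
\[
\dot N=2n_a(Z-w)-2w^2 .
\]
In case (i), Corollary~\ref{c:split} gives $w\le(1-\kappa)Z$, so $n_a(Z-w)\ge\frac{n_a\kappa}{1-\kappa}w=(b-a)w$. This is the claim, and a $(3/2,2)$-splitting always exists by Section~\ref{s:32}.

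In case (ii), take $a=2m$ and $0\le w\le1$. Theorem~\ref{t:2m} gives $Z-w\ge\eps Z\min\{1,Z\}^\gamma\ge\eps w^{1+\gamma}$. The claim follows as soon as $w^{1-\gamma}\le\eps/2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:gap}}
Let $u=r^\lambda c\in\cK_\lambda$ with $\|c\|=1$. At the origin $c_t\equiv c$, so Lemma~\ref{l:freq} gives $N\equiv\lambda$ and $Q_\lambda(c)=0$.

\medskip
\noindent\emph{The gaps.} Proposition~\ref{p:ode} excludes $\lambda\in(3/2,2)$ and $\lambda\in(2m,2m+\delta)$. Now let $P$ collect the spherical harmonics of $c$ of degree $<2m$, and let $M:=\max|P|\le C\|P\|$. With $Y$ as in \eqref{e:Y}, the trace $q:=P+MY$ is admissible, and $c-q$ contains only degrees $\ge2m$. For $2m-1<a<2m$,
\[
Q_a(q)\le-(\Lambda_a-\Lambda_{2m-1})\|P\|^2+C(\Lambda_{2m}-\Lambda_a)\|P\|^2 .
\]
The right side is nonpositive for $a=2m-\delta$, if $\delta=\delta(d,m)$ is small. So $c$ has a $(2m-\delta,2m)$-splitting, and Proposition~\ref{p:ode}(i) excludes $\lambda\in(2m-\delta,2m)$.

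\medskip
\noindent\emph{The classification.} Suppose that $c=q+\phi$ is a $(\lambda,b)$-splitting. The competitor $v$ of Corollary~\ref{c:split} has $\W_\lambda(v)\le0=\W_\lambda(u)$. By strict convexity of $\cE$ the minimizer is unique, so $v=u$ and $\phi=0$.

For $\lambda=3/2$ this gives $c=Ah_e+B|x_d|$, and $B=0$ by \eqref{e:q32}. For $\lambda=2m$ it gives $E=0$ in Section~\ref{s:2m}, since otherwise Step 1 there produces a splitting with $\phi\ne0$. So $c$ contains only degrees $\le2m$, and $Q_{2m}(c)=0$ leaves only the degree $2m$. Conversely, all the functions listed in the theorem satisfy \eqref{e:EL}.\qed

\section{Regularity of the free boundary}\label{s:fb}

Fix a solution $u$, a frequency $a$ equal to $3/2$ or $2m$, and a point $x_0\in\cS^a(u)$. Constants may now depend on $u$ and $x_0$ as well. If $a=3/2$ we put $\gamma=0$, $\eps=1/2$ and $\delta=1/4$. In both cases, Proposition~\ref{p:ode} says that $w:=N-a$ satisfies
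\begin{equation}\label{e:ode}
\dot w\ge\eps w^{1+\gamma}\qquad\text{whenever}\qquad0\le w\le\delta .
\end{equation}
Let $\omega(t):=t^{\eps/2}$ if $\gamma=0$. If $\gamma>0$, let $\omega(t):=|\log t|^{-\frac{1-\gamma}{2\gamma}}=|\log t|^{-\frac2{d-2}}$.

\subsection{Uniqueness, rate and non-degeneracy of the blow-up}

\begin{prop}\label{p:rate}
There are a neighborhood $\cU$ of $x_0$ in $B_1'$ and constants $t_0,C>0$ with the following property. For every $x\in\cS^a(u)\cap\cU$, the functions $u_t:=t^{-a}u(x+t\,\cdot)$ converge in $C^1(\overline{B_1^+})$, as $t\to0$, to some $p_x\in\cK_a$, and
\[
C^{-1}\le\|p_x\|\le C,\qquad\sup_{B_t}|u(x+\cdot)-p_x|\le Ct^a\omega(t)\quad\text{for }0<t<t_0 .
\]
\end{prop}

\begin{proof}
Choose $t_1$ with $N^{x_0}(t_1)<a+\delta$. By continuity, for $x$ in a neighborhood $\cU$ of $x_0$ we still have $N^x(t_1)<a+\delta$, and $\rho(t_1)$ lies between two positive constants. If moreover $x\in\cS^a(u)$, then $0\le w\le\delta$ on $(0,t_1]$ by monotonicity. Integrating \eqref{e:ode} from $t$ to $t_1$ gives
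\[
w(t)^{\frac{1-\gamma}2}\le C\omega(t)\qquad\text{for }t\le t_1/2 .
\]

Let $A(t):=t^{-a}\rho(t)$, so that $u_t=A(t)c_t$ on $\de B_1$. By Lemma~\ref{l:freq}, $\dot A/A=w$ and $2\|\dot c_t\|^2=\dot w$. Where $w>0$, two applications of \eqref{e:ode} give
\[
\|\dot c_t\|+w\le C\dot w^{1/2}\le C\dot w\,w^{-\frac{1+\gamma}2}.
\]
Where $w=0$ the left side vanishes, since $w$ is at its minimum. Hence, for $t\le t_1$,
\[
\int_0^t\Big(\|\dot c_\tau\|+\frac{\dot A(\tau)}{A(\tau)}\Big)\frac{d\tau}\tau\le Cw(t)^{\frac{1-\gamma}2}.
\]
So $c_t$ has a limit $c_0$ in $L^2(\de B_1)$, with $\|c_0\|=1$, and $\log A(t)$ has a \emph{finite} limit $\log A_0$. Both errors are at most $Cw(t)^{(1-\gamma)/2}$. The function $p_x:=A_0r^ac_0$ therefore satisfies $C^{-1}\le\|p_x\|\le C$ and $\|u_t-p_x\|\le C\omega(t)$.

By scaling, $u_t\to p_x$ in $L^2_{\rm loc}(\R^d)$. By \eqref{e:AC} the convergence holds in $C^1(\overline{B_1^+})$, and by \eqref{e:EL} the limit belongs to $\cK_a$. Finally $|u_{2t}-p_x|$ is subharmonic, so its supremum on $B_{1/2}$ is at most $C\|u_{2t}-p_x\|\le C\omega(t)$.
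\end{proof}

\subsection{Proof of Theorem \ref{t:fb}}
We use the following form of Whitney's extension theorem (see \cite{Gl} and \cite[Chapter VI]{St}). Let $S\subset\R^{d-1}$ be bounded and let $\sigma$ be a modulus of continuity that is concave on $[0,\operatorname{diam}S]$. Suppose that the linear maps $L_x:\R^{d-1}\to\R^J$, $x\in S$, satisfy
\begin{equation}\label{e:jet}
|L_x(y-x)|\le Ct\,\sigma(t),\qquad|L_x-L_y|\le C\sigma(t),\qquad\text{for }x,y\in S\text{ and }t=|x-y| .
\end{equation}
Then there is $F\in C^{1,\sigma}(\R^{d-1};\R^J)$ with $F(x)=0$ and $DF(x)=L_x$ for all $x\in S$.

We apply it to $S:=\cS^a(u)\cap\cU$, shrinking $\cU$ when necessary. From now on $p_x$ stands for its restriction to $\R^{d-1}$. For distinct $x,y\in S$ and $t=|x-y|$, Proposition~\ref{p:rate} gives
\begin{equation}\label{e:two}
|p_x(\xi-x)-p_y(\xi-y)|\le Ct^a\omega(t)\qquad\text{for }\xi\in B'_{3t}(x).
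\end{equation}
Recall also that if a polynomial of degree at most $\ell$ is bounded by $\eta$ on a ball of radius $t$, then its derivatives of order $j$ are bounded by $C(d,\ell)\eta t^{-j}$ on the concentric ball of radius $3t$.

\medskip
\noindent\emph{The singular set.} Let $a=2m$. By Theorem~\ref{t:gap}, $p_x$ is a homogeneous polynomial of degree $2m$. It is not zero, because an even harmonic polynomial is determined by its values on $\{x_d=0\}$. So $L_x:=D^{2m-1}p_x$ is a nonzero linear map, and its kernel is $\{\xi:\de_\xi p_x\equiv0\}$.

Estimating the derivatives of order $2m-1$ and $2m$ of the polynomial in \eqref{e:two} at $\xi=y$, we obtain \eqref{e:jet} with $\sigma=\omega$. If $x_0\in\cS^{2m}_k(u)$, then $DF(x_0)$ has rank $d-1-k\ge1$. Choose $d-1-k$ components of $F$ whose gradients at $x_0$ are independent. Near $x_0$, their common zero set is a $k$-dimensional $C^{1,\omega}$ submanifold that contains $S$. One such component alone gives a submanifold of dimension $d-2$. Countably many of these neighborhoods cover $\cS^{2m}_k(u)$, and (ii) follows.

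\medskip
\noindent\emph{The regular set.} Let $a=3/2$. By Theorem~\ref{t:gap}, $p_x(\xi)=(L_x\xi)_+^{3/2}$, where $L_x\xi=\mu_x\,e_x\cdot\xi$ with $|e_x|=1$ and $C^{-1}\le\mu_x\le C$. Put $\sigma:=\omega^{2/3}=t^{1/6}$. From \eqref{e:two},
\[
\big|(L_x(\xi-x))_+-(L_y(\xi-y))_+\big|\le Ct\,\sigma(t)\qquad\text{for }\xi\in B'_{3t}(x).
\]
On $B'_t(x+2te_x)$ the first term is at least $t/C$. If $\cU$ is small, both terms are therefore positive there, and the bound holds on that ball for the affine function $L_x(\xi-x)-L_y(\xi-y)$. Its value and gradient at $\xi=y$ give \eqref{e:jet}. Hence, near $x_0$, the set $S$ is contained in $\Sigma:=\{F=0\}$, which is a $C^{1,1/6}$ graph in the direction $e:=e_{x_0}$.

Next, $N^x(0^+)\in\{3/2\}\cup[2,\infty)$ at every $x\in\Gamma(u)$. A smaller value is incompatible with $\dot\rho=N\rho$ and the bound $\rho(t)\le Ct^{3/2}$, which comes from \eqref{e:AC}. A value in $(3/2,2)$ would keep $\dot N$ above a positive constant as $t\to0$, by Proposition~\ref{p:ode}(i), and $N$ would become negative. Since $N^x(t_1)<2$ in $\cU$, we conclude that $\Gamma(u)\cap\cU=S$.

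Finally, take a small cylinder $G\subset\cU$ around $x_0$ that $\Sigma$ cuts into two connected open sets $G^\pm$, with $x_0\pm te\in G^\pm$ for small $t>0$. Neither of them meets $\Gamma(u)$, so on each of them either $u>0$ or $u\equiv0$. We have $h_e(e)>0$ and $\de_dh_e(-e)<0$. The $C^1$ convergence in Proposition~\ref{p:rate} then gives $u(x_0+te)>0$ and $\de_du(x_0-te)<0$ for small $t$, and the latter forces $u(x_0-te)=0$ by \eqref{e:EL}. Thus $u>0$ in $G^+$ and $u=0$ in $G^-$. It follows that $\Reg(u)\cap G=\Gamma(u)\cap G=\Sigma\cap G$, which proves (i).\qed

\end{document}
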